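# The optimal exponent in the non-stationary almost sure invariance principle for hyperbolic systems with singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Yang and Zhang proved an almost sure invariance principle for time-dependent observables of hyperbolic systems with singularities. Their error bound is never smaller than the fourth root of the variance. We obtain the error $O(\log^5 n)$ for bounded observables, and $o(n^{1/p}\log^6 n)$ for observables bounded in $L^p$, $p>2$. No assumption is made on the variance, and the exponent $1/p$ is optimal. Both results follow from a general theorem for exponentially decoupling sequences, which requires no Markov structure and no representation by independent variables.

## 1. Introduction

### Setting

Let $(M,T,\mu)$ satisfy hypotheses (H1)–(H5) of [CYZ]: uniform hyperbolicity, regular singularities, regular unstable curves, a mixing SRB measure $\mu$, and one-step expansion. Examples are Sinai billiards, their perturbations, and Anosov diffeomorphisms of surfaces. The consequences of these hypotheses that we use are stated in Section 5.

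Let $\mathbf s_\pm$ be the forward and backward separation times, and let $\vartheta\in(0,1)$. Let $|f|^+_\vartheta$ be the supremum of $|f(x)-f(y)|\vartheta^{-\mathbf s_+(x,y)}$ over $x\ne y$ on a common homogeneous unstable manifold. Define $|f|^-_\vartheta$ in the same way with $\mathbf s_-$ and stable manifolds, and put $|f|_\vartheta=|f|^+_\vartheta+|f|^-_\vartheta$.

For a centred sequence $(X_k)_{k\ge1}$ write $S_n=X_1+\dots+X_n$ and $\sigma_n^2=\mathbb ES_n^2$. The sequence satisfies the *almost sure invariance principle (ASIP) with error $O(e_n)$* if an extension of the probability space carries a standard Brownian motion $W$ with
$$S_n=W(\sigma_n^2)+O(e_n)\quad\text{a.s.}$$

### Previous results

The main theorem of [CYZ] concerns $X_n=f_n\circ T^n$, where $|f_n|_\vartheta$ grows at most polynomially. It assumes $\sigma_n\gg n^{\kappa_2}$ with $\kappa_2>1/4$, and a moment bound that implies $\sup_n\|f_n\|_p<\infty$ for some $p>4$. It gives the error
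$$O(\sigma_n^{2\lambda})\qquad\text{for every }\lambda>\max\Big\{\frac14,\frac1{8\kappa_2}\Big\}.\tag{1}$$

The best related results I know of are the following.

* **Non-stationary dynamics and mixing sequences.** After [HNTV], Hafouta [H] and Dolgopyat–Hafouta [DH] obtained the error $O(\sigma_n^{1/2+\varepsilon})$ for classes of mixing sequences and sequential expanding maps. They need no growth rate for $\sigma_n$.
* **Wasserstein rates.** Fleming-Vázquez and Wang [FW] obtain the rate $\sigma_n^{-1/2+\varepsilon}$ in the weak invariance principle under rapidly decaying functional correlation bounds. They list improving on $\sigma_n^{-1/2}$ as an open problem.
* **A fixed Hölder observable.** For Young towers with exponential tails, Korepanov [K] obtained $o(n^\varepsilon)$. Cuny, Dedecker, Korepanov and Merlevède [CDKM] obtained powers of $\log n$, down to $\log^2n$. These results are stationary.
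* **Causal functions of i.i.d. variables.** Building on [BLW], the papers [KW, BKW, GL] obtain non-stationary rates $o(n^{1/p})$, or $o(n^{1/p}\sqrt{\log n})$ without non-degeneracy conditions. They require such a representation, with dependence coefficients that decay uniformly in time.

### New results

**Theorem 1.** Let $(M,T,\mu)$ satisfy (H1)–(H5). Suppose that $\int f_n\,d\mu=0$ and $|f_n|_\vartheta=O(n^\beta)$ for some $\vartheta\in(0,1)$ and $\beta\ge0$. Then $X_n=f_n\circ T^n$ satisfies the ASIP with error

1. $o(n^{1/p}\log^6n)$, if $\sup_n\|f_n\|_p<\infty$ for some $p\in(2,\infty)$;
2. $O(\log^6n)$, if $\sup_n\int e^{c|f_n|}d\mu<\infty$ for some $c>0$;
3. $O(\log^5n)$, if $\sup_n\|f_n\|_\infty<\infty$.

Thus, under the hypotheses of [CYZ], the range in (1) improves to
$$\lambda>\frac1{2p\kappa_2}.$$
For uniformly bounded observables every $\lambda>0$ is allowed. The new threshold is exact.

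**Theorem 2.** Let $p>2$ and $1/p<\kappa\le1/2$. There are a system and observables as in Theorem 1(1), with $\sigma_n\asymp n^\kappa$, such that every coupling with a Brownian motion satisfies
$$\limsup_{n\to\infty}\frac{|S_n-W(\sigma_n^2)|}{n^{1/p}\log n}=\infty\quad\text{a.s.}$$

We deduce Theorem 1 from a probabilistic result. Put $\|\Phi\|_{BL}=\max(\sup|\Phi|,\operatorname{Lip}\Phi)$, where the Lipschitz constant refers to the sup norm. For random vectors $U,V$, let $V'$ be a copy of $V$ independent of $U$, and set
$$\Delta(U,V)=\sup_{\|\Phi\|_{BL}\le1}|\mathbb E\Phi(U,V)-\mathbb E\Phi(U,V')|.$$
Our dependence condition is that, for some $K\ge1$, $b\ge0$ and $\theta\in(0,1)$,
$$\Delta\big((X_k)_{k\le j},(X_k)_{j+m<k\le n}\big)\le Kn^b\theta^m\qquad\text{for all }j,m,n.\tag{D}$$
It holds for every exponentially $\beta$-mixing sequence. It also holds for uniformly Lipschitz bounded observables of any sequential system with an exponential functional correlation bound, in the sense of [LS, FW].

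**Theorem 3.** Let $(X_n)$ be centred and satisfy (D), and suppose $\|X_n\|_p\le Kn^b$ for some $p>2$. Let $a_n\ge1$ be nondecreasing and of at most polynomial growth, with
$$\sum_n a_n^{-2}\,\mathbb E\big[X_n^2;\,|X_n|>a_n\big]<\infty.$$
Then the ASIP holds with error $O(a_n\log^5n)$.

**Corollary 4 (moving targets).** Assume (H1)–(H5). Let $A_n\subset M$ be Borel sets satisfying one of the following conditions:

* $|1_{A_n}|_\vartheta$ grows at most polynomially;
* for some $K,\alpha>0$, $\mu(\{d(\cdot,A_n)<\varepsilon\}\setminus A_n)\le K\varepsilon^\alpha$ for all $n$ and all $\varepsilon>0$.

Then $X_n=1_{A_n}\circ T^n-\mu(A_n)$ satisfies the ASIP with error $O(\log^5n)$.

This covers arbitrary balls in the phase space of a Sinai billiard. Unlike in [CYZ], the targets need not be nested and their measures are unrestricted.

**Corollary 5 (Wasserstein rate).** Let $(X_k)$ be centred and uniformly bounded, and assume (D). For $n\ge2$ with $\sigma_n>0$, and $t\in[0,1]$, put
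$$W_n(t)=S_{k(t)}/\sigma_n,\qquad k(t)=\max\{0\le k\le n:\sigma_k^2\le t\sigma_n^2\}.$$
For each $r\in[1,\infty)$, the Wasserstein-$r$ distance between $W_n$ and Brownian motion, in the sup norm, is $O(\sigma_n^{-1}\log^5n)$.

When $\sigma_n$ grows polynomially this is $O(\sigma_n^{-1+\varepsilon})$, which answers the question in [FW] for exponential decay.

The powers of $\log n$ are not claimed to be optimal. In their own settings, [CDKM] and [KW, BKW, GL] have smaller logarithmic factors. The bounds of [H, DH] remain better in their settings when $\sigma_n$ grows extremely slowly.

### Method

We transport a vector of block sums to a Gaussian vector along a heat flow, as in Otto–Villani [OV]. Estimating the velocity of such a flow by Stein's method goes back to [LNP, Bo], and higher-order Stein expansions go back to [Ba]. Chatterjee [Ch] used Stein's method for strong approximation in a different way. Blocks of comparable variance are taken from [H, DH].

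The main new step is Lemma 8. It inverts the Stein expansion as a power series in a complex Gaussian vector. This controls the velocity as soon as the added noise has polylogarithmic size.

### Conventions

For complex vectors, $x\cdot y=\sum x_jy_j$ is bilinear, $|x|$ is the Hermitian norm, and $|x|_A=|A^{1/2}x|$. We write $[x]_a=\max(-a,\min(x,a))$. Couplings are glued along common marginals and realised on an extension of the original space.

We use four standard properties of $\Delta$.

* Applying $\Lambda$-Lipschitz maps to $U$ and $V$, with $\Lambda\ge1$, multiplies $\Delta(U,V)$ by at most $\Lambda$.
* Test functions may be complex valued, and need only be defined on a cube containing the vectors.
* The bounded-Lipschitz distance between two laws does not increase on taking their products with a third law.
* By Kantorovich–Rubinstein duality, the laws of $(U,V)$ and $(U,V')$ have a coupling $(\xi,\xi')$ with $\mathbb E\min(1,|\xi-\xi'|_\infty)\le\Delta(U,V)$.

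## 2. A Gaussian coupling for almost one-dependent vectors

Fix $K_0\ge1$. In this section constants depend only on $K_0$. The integer $L$ is sufficiently large in terms of $K_0$, and $N\le e^{L/20}$. Let $B$ be a centred random vector in $\mathbb R^N$ with the following properties.

* **(B1)** $|B_j|\le L$ and $\mathbb E|B_j|^3\le K_0$ for all $j$.
* **(B2)** The tridiagonal matrix $H_{ij}=1_{|i-j|\le1}\,\mathbb EB_iB_j$ satisfies $H\succeq I$.
* **(B3)** $\Delta((B_i)_{i<j},(B_i)_{i>j})\le e^{-L}$ for all $j$.

Let $\Gamma$ be a positive definite matrix with $(\Gamma^{-1})_{jj}\le1$ for all $j$.

**Proposition 6.** There is a coupling of $B$ with $G\sim\mathcal N(0,H)$ such that, for every $a\in\mathbb R^N$,
$$\mathbb P\big(|a\cdot(B-G)|>CL^3|a|_\Gamma\big)\le Ce^{-L/5}.\tag{2}$$
For a suitable choice of $\Gamma$, this coupling satisfies
$$\mathbb P\Big(\max_{k\le N}\Big|\sum_{j\le k}(B_j-G_j)\Big|>CL^4\Big)\le Ce^{-L/10}.\tag{3}$$

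### 2.1 A Stein expansion

Put $\epsilon=36K_0L^{-2}$. We may assume $\epsilon\le1$.

**Lemma 7.** There are tridiagonal matrices $R_k(z)$, $1\le k\le L-2$, whose entries are homogeneous polynomials of degree $k$ in $z\in\mathbb C^N$, with the following two properties. First,
$$\|R_k(z)\|\le\epsilon\,(6L^2|z|_\infty)^k.\tag{4}$$
Second, put $R=\sum_kR_k$ and $Q(z)=Hz+R(z)z$. If $g:\mathbb R^N\to\mathbb C$ is smooth and $\sup|\partial^\alpha g|\le\Lambda(20L^2)^{-|\alpha|}$ for $|\alpha|\le L$, then for all $j$
$$\big|\mathbb E[B_jg(B)]-\mathbb E[(Q_j(\partial)g)(B)]\big|\le10NLe^{-L}\Lambda.\tag{5}$$

*Proof.* Fix $j$ and let $I_k=\{i\in\{1,\dots,N\}:|i-j|\le k\}$. Apply (B3) twice to separate the left, middle and right groups of coordinates, and once more to rejoin the two outer groups. This gives
$$\Delta\big((B_i)_{i\in I_k},(B_i)_{i\notin I_{k+1}}\big)\le3e^{-L}.\tag{6}$$

A *term of order $k$* is an expression $c\,\mathbb E[\eta\,\phi(tB)]$ in which:

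* $\phi=\partial_{i_1}\cdots\partial_{i_k}g$;
* $tB=(t_iB_i)_i$, where $t\in[0,1]^N$ and $t_i=1$ outside $I_k$;
* $\eta$ is a monomial in $(B_i)_{i\in I_k}$;
* $c$ is a number in $[-1,1]$ times a product of expectations of monomials in $B$, and the degrees of these monomials and of $\eta$ add up to $k+1$.

In particular, $\mathbb E[B_jg(B)]$ is a term of order $0$.

Given a term of order $k$, let $B^\circ$ be $B$ with the coordinates in $I_{k+1}$ replaced by zero. Integrating along the segments from $B^\circ$ to $tB$ and from $B^\circ$ to $B$ gives
$$\begin{aligned}\mathbb E[\eta\phi(tB)]={}&\mathbb E\eta\;\mathbb E\phi(B)+\operatorname{Cov}(\eta,\phi(B^\circ))\\&+\sum_{i\in I_{k+1}}\int_0^1t_i\,\mathbb E\big[\eta B_i\,\partial_i\phi(B^\circ+v(tB-B^\circ))\big]\,dv\\&-\sum_{i\in I_{k+1}}\int_0^1\mathbb E\eta\;\mathbb E\big[B_i\,\partial_i\phi(B^\circ+v(B-B^\circ))\big]\,dv.\end{aligned}$$
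After multiplication by $c$, the last two lines consist of at most $2(2k+3)\le6(k+1)$ averages of terms of order $k+1$. Apply this identity repeatedly, for $k=0,\dots,L-1$. At order $k$ there are at most $6^kk!$ averaged terms.

The contributions $c\,\mathbb E\eta\,\mathbb E\phi(B)$ add up to $\mathbb E[(Q_j(\partial)g)(B)]$ for a polynomial $Q_j$ that does not depend on $g$. Since $\mathbb EB_j=0$, its constant term vanishes and its linear part is $(Hz)_j$.

For $k\ge2$, Hölder's inequality gives $|c\,\mathbb E\eta|\le\max_i\mathbb E|B_i|^{k+1}\le K_0L^{k-2}$. So the absolute values of the coefficients of degree $k$ sum to at most
$$6^kk!\,K_0L^{k-2}\le12K_0L^{-2}(6L^2)^{k-1}.$$
In each monomial $z_{i_1}\cdots z_{i_k}$, the index $i_1$ of the first derivative taken lies in $I_1$. Place $z_{i_2}\cdots z_{i_k}$, with its coefficient, in entry $(j,i_1)$ of $R_{k-1}$. The norm of a tridiagonal matrix is at most three times the largest modulus of an entry, so (4) follows.

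It remains to bound the covariances and the terms of order $L$. At order $k<L$, the function $(x,y)\mapsto c\,\eta(x)\phi(y)$ on the cube of radius $L$ has bounded-Lipschitz norm at most $2NL^{k+1}\Lambda(20L^2)^{-k}$. Moreover,
$$6^kk!\,L^{k+1}(20L^2)^{-k}\le L(0.3)^k\qquad(k\le L).$$
By (6), the covariances contribute at most $6NLe^{-L}\Lambda\sum_{k\ge0}(0.3)^k\le9NLe^{-L}\Lambda$. The terms of order $L$ contribute at most $L(0.3)^L\Lambda\le Le^{-L}\Lambda$. This proves (5). ∎

### 2.2 The score is almost linear

For $s>0$, let $Z\sim\mathcal N(0,s\Gamma)$ be independent of $B$, and let $p_s$ be the density of $Y_s=B+Z$. Put
$$\Sigma_s=H+s\Gamma,\qquad\varrho_s=-\nabla\log p_s,\qquad d_s(y)=\Sigma_s\varrho_s(y)-y.$$
The function $d_s$ would vanish if $B$ had law $\mathcal N(0,H)$.

**Lemma 8.** There is a constant $C_0$ such that, for all $s\ge s_0:=C_0L^5$ and $u\in\mathbb R^N$,
$$\mathbb E\Big(|u\cdot d_s(Y_s)|-CL^2s^{-1/2}|u|\Big)_+\le Ce^{-L/2}|u|.$$

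*Proof.* Assume $|u|=1$, and write $Y=Y_s$ and $\Sigma=\Sigma_s$.

**Step 1: a complex Gaussian vector.** Let $Z'$ be a copy of $Z$ independent of $(B,Z)$, and put
$$\Theta=(s\Gamma)^{-1}(Z+\mathrm iZ'),\qquad w(z)=12L^2|z|_\infty.$$
Differentiating the convolution that defines $p_s$ gives $\varrho_s(Y)=\mathbb E[(s\Gamma)^{-1}Z\mid Y]=\mathbb E[\Theta\mid Y]$. Hence
$$d_s(Y)=-\mathbb E[B-H\Theta\mid Y].\tag{7}$$

The real and imaginary parts of $\Theta_j$ have variance at most $1/s$, and $N^{1/(4L)}\le2$. So, for an absolute constant $C_1$,
$$\|w(\sqrt2\,\Theta)\|_{4L}\le\omega:=C_1L^{5/2}s^{-1/2}.\tag{8}$$
Choose $C_0=e^4C_1^2$. Then $\omega\le e^{-2}$.

Let $P$ be a polynomial on $\mathbb C^N$. Let $F\in C_c^\infty(\mathbb R^N;\mathbb C)$ satisfy $|F|\le1$, and put $g(x)=\mathbb E[P(\Theta)F(x+Z)]$. Gaussian integration by parts turns multiplication by $\Theta_j$ into the operator $\partial_{Z_j}+\mathrm i\partial_{Z'_j}$. This operator annihilates every polynomial in $\Theta$. Therefore
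$$\partial^\alpha g(x)=\mathbb E[\Theta^\alpha P(\Theta)F(x+Z)].$$
By (8) and Cauchy–Schwarz, Lemma 7 applies with $\Lambda=\|P(\Theta)\|_2$.

Put $D=B-Q(\Theta)$. The left side of (5) equals $|\mathbb E[P(\Theta)D_jF(Y)]|$. Taking the supremum over $F$ gives
$$\big\|\mathbb E[P(\Theta)D_j\mid Y]\big\|_1\le10NLe^{-L}\|P(\Theta)\|_2.\tag{9}$$

**Step 2: inversion.** Set $R_k=0$ for $k>L-2$. Define vector-valued homogeneous polynomials $h_1,\dots,h_L$ by
$$\Sigma h_k=R_k^{\mathsf T}u-\sum_{0<i<k}R_i^{\mathsf T}h_{k-i},$$
and put $h=h_1+\dots+h_L$. We have $\Sigma\succeq I$, $\epsilon\le1$ and $\|R_i\|\le\epsilon(w/2)^i$. Induction on $k$ therefore gives
$$|h_k|\le|h_k|_\Sigma\le\epsilon\,2^{k-1}(w/2)^k=\tfrac12\epsilon w^k.\tag{10}$$
By construction,
$$(\Sigma+R^{\mathsf T})h=R^{\mathsf T}u+\mathcal E,\qquad\mathcal E=\sum_{\substack{i,k\le L\\ i+k>L}}R_i^{\mathsf T}h_k,\qquad|\mathcal E|\le\sum_{m=L+1}^{2L}w^m.$$

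Evaluate all these polynomials at $\Theta$. Since $B-H\Theta=D+R\Theta$ and $(\Sigma+R)\Theta=s\Gamma\Theta+B-D$, we obtain
$$u\cdot(B-H\Theta)=h\cdot(B+s\Gamma\Theta)+(u-h)\cdot D-\mathcal E\cdot\Theta.\tag{11}$$
By (8) and (10), $\||h(\Theta)|\|_2\le1$. So by (9), the conditional expectation of $(u-h)\cdot D$ given $Y$ has $L^1$ norm at most $20N^2Le^{-L}$. Also, by (8),
$$\mathbb E|\mathcal E\cdot\Theta|\le\sqrt N\sum_{m=L+1}^{2L}\omega^{m+1}\le\sqrt Ne^{-L}.$$
Both bounds are $O(e^{-L/2})$.

**Step 3: decoupling the first term of (11).** Let $\Theta'$ be a copy of $\Theta$ independent of $(B,\Theta)$, and put
$$\Xi=h(\Theta+\Theta')\cdot V,\qquad V=B+s\Gamma(\Theta-\Theta').$$
Given $(B,\Theta)$, the variable $\Xi$ is a holomorphic polynomial in $\Theta'$. The law of $\Theta'$ is invariant under multiplication by complex numbers of modulus one, so every nonconstant monomial in $\Theta'$ has mean zero. Hence
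$$\mathbb E[\Xi\mid B,\Theta]=h(\Theta)\cdot(B+s\Gamma\Theta).\tag{12}$$
The Gaussian vectors $\Theta+\Theta'$ and $\Theta-\Theta'$ are independent. Thus $\tilde h:=h(\Theta+\Theta')$ is independent of $V$.

We claim that, for every fixed $v\in\mathbb C^N$,
$$\mathbb E\big(|v\cdot V|-C_2L^{3/2}|v|_\Sigma\big)_+\le CN^2Le^{-L}|v|_\Sigma.\tag{13}$$
The variable $v\cdot s\Gamma(\Theta-\Theta')$ is centred Gaussian with second absolute moment $4|v|^2_{s\Gamma}\le4|v|_\Sigma^2$, so it satisfies such a bound. Next, split $v\cdot B$ into the sums over odd and over even indices. By (B3), the law of each of these two groups of coordinates is within bounded-Lipschitz distance $Ne^{-L}$ of the product of its marginals. Under the product law, Hoeffding's inequality bounds the expected excess over $CL^{3/2}|v|$ by $CLe^{-L}|v|$. The function $x\mapsto(|v\cdot x|-t)_+$ has bounded-Lipschitz norm at most $L\sqrt N|v|$ on the cube of radius $L$. Since $|v|\le|v|_\Sigma$, (13) follows.

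By (8), the event $\{w(\Theta+\Theta')>e\omega\}$ has probability at most $e^{-4L}$. Outside this event, (10) gives
$$|\tilde h|_\Sigma\le e\epsilon\omega\le C\sqrt{L/s}.$$
Also $\||\tilde h|_\Sigma\|_2\le1$, by (8) and (10). Apply (13) conditionally on $\tilde h$, and use Cauchy–Schwarz on the exceptional event. This yields
$$\mathbb E\big(|\Xi|-CL^2s^{-1/2}\big)_+\le CN^2Le^{-L}+C_2L^{3/2}e^{-2L}\le Ce^{-L/2}.$$
By Jensen's inequality, the same bound holds with $\mathbb E[\Xi\mid Y]$ in place of $\Xi$. Since $Y$ is a function of $(B,\Theta)$, the lemma follows from (7), (11) and (12). ∎

### 2.3 Proof of Proposition 6

Put $s_1=e^{L/2}$, which exceeds $s_0$ for large $L$. The heat equation for $p_s$ can be written as
$$\partial_sp_s+\operatorname{div}\big(\tfrac12p_s\Gamma\varrho_s\big)=0.$$
We have $\varrho_s(y)=(s\Gamma)^{-1}(y-\mathbb E[B\mid Y_s=y])$. The Jacobian of this conditional mean is $\operatorname{Cov}(B\mid Y_s=y)(s\Gamma)^{-1}$. Since $B$ is bounded, $\varrho_s$ is smooth and globally Lipschitz, uniformly for $s\in[s_0,s_1]$. For such a velocity field, the continuity equation has a unique solution, given by transport along the flow [V, §5.4]. So the solution of
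$$\dot y_s=\tfrac12\Gamma\varrho_s(y_s),\qquad y_{s_0}=B+Z_0,$$
has the law of $Y_s$ for every $s\in[s_0,s_1]$. Here $Z_0\sim\mathcal N(0,s_0\Gamma)$ is independent of $B$.

Put
$$\tilde H=\Gamma^{-1/2}H\Gamma^{-1/2},\qquad P_s=\Gamma^{1/2}(\tilde H+s_0)^{1/2}(\tilde H+s)^{-1/2}\Gamma^{-1/2}.$$
Then $P_{s_0}=I$, $P_s\Sigma_sP_s^{\mathsf T}=\Sigma_{s_0}$ and $\dot P_s=-\frac12P_s\Gamma\Sigma_s^{-1}$. It follows that
$$\frac d{ds}\,a\cdot P_sy_s=\tfrac12\,u_s\cdot d_s(y_s),\qquad u_s=\Sigma_s^{-1}\Gamma P_s^{\mathsf T}a.$$
Moreover,
$$|u_s|\le|u_s|_{\Sigma_s}=\big|(\tilde H+s)^{-1}(\tilde H+s_0)^{1/2}\Gamma^{1/2}a\big|\le s^{-1/2}|a|_\Gamma.$$
Integrate the bound of Lemma 8, using $\int_{s_0}^{s_1}s^{-1}ds\le L$ and $\int_{s_0}^{s_1}s^{-1/2}ds\le2e^{L/4}$. Markov's inequality then gives
$$\mathbb P\big(|a\cdot(P_{s_1}y_{s_1}-B-Z_0)|>CL^3|a|_\Gamma\big)\le Ce^{-L/4}.\tag{14}$$

The total variation distance between $\mathcal N(x,s_1\Gamma)$ and $\mathcal N(x',s_1\Gamma)$ is at most
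$$s_1^{-1/2}|x-x'|_{\Gamma^{-1}}\le s_1^{-1/2}\sum_j|x_j-x_j'|.$$
Average over $x$ with the law of $B$ and over $x'\sim\mathcal N(0,H)$. This shows that the law of $y_{s_1}$ is within total variation distance $CNs_1^{-1/2}\le Ce^{-L/5}$ of $\mathcal N(0,\Sigma_{s_1})$. The law of $P_{s_1}y_{s_1}$ is equally close to $\mathcal N(0,H+s_0\Gamma)$.

We can therefore construct $G\sim\mathcal N(0,H)$ and $Z_1\sim\mathcal N(0,s_0\Gamma)$ such that $P_{s_1}y_{s_1}=G+Z_1$ outside an event of probability $Ce^{-L/5}$. The construction does not depend on $a$. Each of $|a\cdot Z_0|$ and $|a\cdot Z_1|$ is at most $\sqrt{2Ls_0}\,|a|_\Gamma=CL^3|a|_\Gamma$ with probability at least $1-2e^{-L}$. Together with (14), this proves (2).

For (3), let $J=\lceil\log_2N\rceil+1\le L$, and define
$$\Gamma^{-1}=J^{-1}\sum_I1_I1_I^{\mathsf T}.$$
The sum runs over the dyadic intervals $(i2^l,(i+1)2^l]$ with $0\le l<J$, intersected with $\{1,\dots,N\}$. This matrix is positive definite and has unit diagonal. The vector $a=1_{\{1,\dots,k\}}$ is a sum of at most $J$ of the vectors $1_I$. So
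$$(a\cdot x)^2\le J\sum_I(1_I\cdot x)^2=J^2|x|^2_{\Gamma^{-1}}\qquad(x\in\mathbb R^N),$$
that is, $|a|_\Gamma\le J$. A union bound over $k$ gives (3). ∎

## 3. Bounded sequences of finite length

**Proposition 9.** Let $n\ge2$. Let $X_1,\dots,X_n$ be centred, with $|X_k|\le1$, and assume (D) for this value of $n$. Then they can be coupled with independent centred Gaussian variables $\zeta_1,\dots,\zeta_n$, possibly degenerate, so that
$$\mathbb P\Big(\max_{k\le n}\Big|S_k-\sum_{i\le k}\zeta_i\Big|>C\log^5n\Big)\le Cn^{-2},\qquad\max_{k\le n}\Big|\sigma_k^2-\sum_{i\le k}\mathbb E\zeta_i^2\Big|\le C\log^2n.$$
The constant $C$ depends only on $K,b,\theta$.

*Proof.* We may assume that $n$ is large, since otherwise $\zeta_i=0$ works. Put $L=\lceil1000\log n\rceil$. Choose an integer $\ell\ge2$, with $\ell=O(\log n)$, such that
$$\delta:=Kn^b\theta^\ell\le e^{-L}/n.$$
By (D), $|\mathbb EX_iX_k|\le2\delta$ when $k-i>\ell$. So, for $i\le j\le k$,
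$$|\operatorname{Cov}(S_j-S_i,S_k-S_j)|\le\tfrac12\ell(\ell+1)+2n^2\delta\le\ell^2.\tag{15}$$

**Step 1: blocks.** Let $t_0=0$. Let $t_j$ be the least $t\in(t_{j-1},n]$ with $\|S_t-S_{t_{j-1}}\|_2\ge2\ell$, as long as such a $t$ exists. This defines $t_1,\dots,t_N$. Put $t_{N+1}=n$.

For $j\le N$ we have $t_j-t_{j-1}\ge2\ell$ and $2\ell\le\|S_{t_j}-S_{t_{j-1}}\|_2\le3\ell$. For $j\le N+1$ and $i,k\in[t_{j-1},t_j]$ we have $\|S_k-S_i\|_2\le6\ell$.

**Step 2: tails inside a block.** We show that, for $j\le N+1$ and integers $r\ge1$,
$$\mathbb P\Big(\max_{t_{j-1}\le k\le t_j}|S_k-S_{t_{j-1}}|>43\ell r\Big)\le3^{-r}+n^{-900}.\tag{16}$$
The proof is the classical Ottaviani and John–Nirenberg stopping argument, with a Lipschitz cutoff. Put $t=t_j$ and $\chi(y)=\min(1,y_+)$. For $x\ge0$ define
$$V_{i,k}=\max_{i\le m\le k}|S_m-S_i|,\qquad q(x)=\max_{t_{j-1}\le i\le t}\mathbb E\chi(V_{i,t}-x).$$
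Fix $i$ and $x$. For $i<k\le t$ let
$$w_k=\chi(V_{i,k}-x)-\chi(V_{i,k-1}-x),\qquad k'=\min(k+\ell,t).$$
Then $w_k\ge0$ and $\sum_kw_k=\chi(V_{i,t}-x)\le1$. If $w_k>0$, then $x<|S_k-S_i|=V_{i,k}<x+2$. Consequently,
$$(x-\ell)\sum_kw_k\le|S_t-S_i|+\sum_kw_k|S_t-S_{k'}|,$$
$$\chi(V_{i,t}-x-42\ell)\le\sum_kw_k\,\chi(V_{k',t}-40\ell).$$
For the second inequality, note that $\sum_kw_k=1$ when its left side is positive, and that $V_{i,t}\le x+2\ell+V_{k',t}$ when $w_k>0$.

In each product on the right, the first factor depends on indices at most $k$, and the second on indices greater than $k+\ell$. Each product has bounded-Lipschitz norm $O(n^2)$. So the expectations factorise, with total error $O(n^3\delta)$.

The first inequality, with $x=40\ell$, gives $39\ell\,q(40\ell)\le12\ell+O(n^3\delta)$. Hence $q(40\ell)\le1/3$. The second then gives $q(x+42\ell)\le q(x)/3+O(n^3\delta)$. Iterating from $x=0$ proves (16).

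Take $r=\lfloor L/86\rfloor$. Then the maximum in (16) exceeds $\ell L/2$ with probability at most $2n^{-12}$. If $N=0$, the proposition now holds with $\zeta_i=0$. Assume $N\ge1$.

**Step 3: coupling the block sums.** For $j\le N$ put
$$\beta_j=(S_{t_j}-S_{t_{j-1}})/\ell,\qquad B_j=[\beta_j]_{L/2}-\mathbb E[\beta_j]_{L/2}.$$
Since $|\beta_j|\le n$, Step 2 gives
$$\|B_j-\beta_j\|_2\le2n^{-5}.\tag{17}$$
We check the hypotheses of Section 2.

* (B1) holds with an absolute $K_0$, by (16).
* By (15) and (17), the diagonal entries of $H$ lie in $[4-o(1),10]$, and the off-diagonal entries have modulus at most $1+o(1)$. So (B2) holds.
* Each $B_j$ is an $n$-Lipschitz function of the variables in its block, and each block has length at least $\ell$. Since $n\delta\le e^{-L}$, (B3) holds.

Let $G$ be the vector given by (3). The Cholesky factor of $H$ is bidiagonal, so
$$G_j=\alpha_j\xi_j+\gamma_j\xi_{j-1},$$
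where the $\xi_j$ are independent standard normal variables, $\gamma_1=0$ and $\alpha_j^2+\gamma_j^2\le10$. Put $\gamma_{N+1}=0$. Define $\zeta_{t_j}=\ell(\alpha_j+\gamma_{j+1})\xi_j$ for $1\le j\le N$, and let all other $\zeta_i$ vanish. Then
$$\sum_{i\le t_j}\zeta_i=\ell\sum_{i\le j}G_i+\ell\gamma_{j+1}\xi_j.$$
Combine (3), (17), Step 2 and the Gaussian tail bound for $\max_j|\xi_j|$. With probability $1-O(n^{-2})$, we get $\max_k|S_k-\sum_{i\le k}\zeta_i|\le C\ell L^4\le C\log^5n$.

Finally,
$$\operatorname{Var}\sum_{i\le j}G_i=\sum_{i<j}(\alpha_i+\gamma_{i+1})^2+\alpha_j^2=\ell^{-2}\sum_{i\le t_j}\mathbb E\zeta_i^2+O(1).$$
By (17) and the bound $2\delta$ on distant covariances, $\ell^2\operatorname{Var}\sum_{i\le j}G_i=\sigma^2_{t_j}+O(1)$. By (15), $\sigma_k^2=\sigma_{t_j}^2+O(\ell^2)$ for $0\le j\le N$ and $t_j\le k\le t_{j+1}$. This proves the variance bound. ∎

**Proof of Corollary 5.** Rescale so that $|X_k|\le1$. Pad $X_1,\dots,X_n$ with zeros to length $n^{\lceil r\rceil}$, and apply Proposition 9. Write $\sum_{i\le k}\zeta_i=W(\tau_k)$, where $W$ is a Brownian motion and $\tau_k=\sum_{i\le k}\mathbb E\zeta_i^2$.

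The variable $\max_{k\le n}|S_k-W(\tau_k)|$ has $L^{2r}$ norm $O(n)$, and it exceeds $C\log^5n$ with probability $O(n^{-2r})$. So its $L^r$ norm is $O(\log^5n)$.

By (15), $|\sigma_{k+1}^2-\sigma_k^2|=O(\log^2n)$. Hence $|\tau_{k(t)}-t\sigma_n^2|\le C\log^2n$ for all $t$. The maximum of $|W(s)-W(\tau_k)|$ over $k\le n$ and $|s-\tau_k|\le C\log^2n$ has $L^r$ norm $O(\log^{3/2}n)$. Comparing $W_n(t)$ with the Brownian motion $W(t\sigma_n^2)/\sigma_n$ completes the proof. ∎

## 4. Proof of Theorem 3

Put $L_n=\log(n+2)$ and $e_n=a_nL_n^5$.

**Distant covariances.** Let $i,k\le n$ with $k-i>m$. Clip $X_i$ and $X_k$ at a level $R\ge1$. Condition (D) and the moment bound give
$$|\operatorname{Cov}(X_i,X_k)|\le Cn^C(R^2\theta^m+R^{1-p/2}).$$
Taking $R=\theta^{-m/4}$, we obtain, for some $\theta_1<1$,
$$|\operatorname{Cov}(X_i,X_k)|\le Cn^C\theta_1^m.\tag{18}$$

**Truncation.** Put
$$\varepsilon_k=a_k^{-2}\mathbb E[X_k^2;|X_k|>a_k],\qquad Y_k=X_k-[X_k]_{a_k},\qquad\bar X_k=X_k-Y_k+\mathbb EY_k.$$
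Then $\bar X_k$ is centred and $|\bar X_k|\le2a_k$. The sequence $(\bar X_k)$ satisfies (D) and (18). Also $\mathbb P(Y_k\ne0)\le\varepsilon_k$, $\mathbb E|Y_k|\le a_k\varepsilon_k$ and $\mathbb EY_k^2\le a_k^2\varepsilon_k$. Since $\sum\varepsilon_k<\infty$,
$$\sum_{k\le n}(X_k-\bar X_k)=O(a_n)\quad\text{a.s.}\tag{19}$$
For $i,k\le n$, the same bounds give
$$|\operatorname{Cov}(X_i,X_k)-\operatorname{Cov}(\bar X_i,\bar X_k)|\le3a_n^2(\varepsilon_i+\varepsilon_k).\tag{20}$$

**Stages.** List the nonempty sets of the form $\{n:2^l\le e_n<2^{l+1}\}$ as consecutive intervals $J_r=(n_{r-1},n_r]$, $r\ge1$. For $n\in J_r$ we have
$$r\le CL_n,\qquad a_{n_r}\le2a_n,\qquad L_{n_r}\le2L_n,\qquad\sum_{q\le r}e_{n_q}\le4e_n.\tag{21}$$
Call the first $\lceil AL_{n_r}\rceil$ indices of $J_r$ its *gap*. If $J_r$ is shorter than this, the gap is all of $J_r$. Let $\tilde X_k=0$ on the gaps and $\tilde X_k=\bar X_k$ elsewhere. By (21),
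$$\sum_{k\le n}|\bar X_k-\tilde X_k|\le Ca_nL_n^2.\tag{22}$$
Put $U_r=(\tilde X_k)_{k\in J_r}$. If the constant $A$ is large, (D) gives $\Delta((U_1,\dots,U_{r-1}),U_r)\le n_r^{-4}$.

**Making the stages independent.** Let
$$\nu_r=\operatorname{Law}(U_1,\dots,U_r)\otimes\bigotimes_{q>r}\operatorname{Law}(U_q).$$
Use Kantorovich–Rubinstein duality and successive gluing to construct sequences $U^{(r)}$ with laws $\nu_r$ such that, for $r\ge2$,
$$U^{(r)}_q=U_q^{(r-1)}\ \text{ for }q>r,\qquad\mathbb P\big(|U^{(r)}-U^{(r-1)}|_\infty>n_r^{-2}\big)\le n_r^{-2}.$$
By Borel–Cantelli, $U^{(r)}$ converges almost surely. The limit has the law of $(U_q)_{q\ge1}$, and we identify it with that sequence. Almost surely, for all large $r$,
$$|U_r-U_r^{(1)}|_\infty\le\sum_{q\ge r}n_q^{-2}\le2/n_r.$$
So the sums of the first $n$ scalar entries of $U$ and of $U^{(1)}$ differ by $O(L_n)$.

The vectors $U_r^{(1)}$ are independent. Apply Proposition 9, independently for each $r$, to $U_r^{(1)}/(2a_{n_r})$ padded with zeros to length $n_r+2$. The failure probabilities are summable. By (19), (21) and (22), we obtain independent centred Gaussian variables $\zeta_k$ with
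$$S_n=\sum_{k\le n}\zeta_k+O(e_n)\quad\text{a.s.}\tag{23}$$
For $n\in J_r$, the total variance $\tau_n=\sum_{k\le n}\mathbb E\zeta_k^2$ satisfies
$$\tau_n=\sum_{q\le r}\operatorname{Var}\Big(\sum_{k\in J_q,\,k\le n}\tilde X_k\Big)+O(a_n^2L_n^3).\tag{24}$$

**The time change.** Expand $\sigma_n^2$ and the sum in (24) into covariances of pairs $(i,k)$, and fix a large constant $C'$.

* By (18), the pairs with $|i-k|>C'L_n$ contribute $O(1)$ to both.
* By (20), replacing $X$ by $\bar X$ in the remaining pairs costs $O(a_n^2L_n)$.
* Of these remaining pairs, $O(L_n^3)$ meet a gap or two different stages. Each contributes $O(a_n^2)$.

Hence $|\tau_n-\sigma_n^2|=O(a_n^2L_n^3)$.

Choose a Brownian motion with $W(\tau_n)=\sum_{k\le n}\zeta_k$ for all $n$. Gaussian tail bounds and Borel–Cantelli give $W(\tau_n)-W(\sigma_n^2)=O(a_nL_n^2)$ almost surely. Together with (23), this proves the theorem. ∎

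## 5. Hyperbolic systems with singularities

We use the following results of Chernov and Zhang [CZ], valid under (H1)–(H5). For billiards, see also [CM, Chapter 7]. Invariant manifolds are understood to be maximal and homogeneous. A standard pair is an unstable curve with a regular probability density. A proper family is a mixture of standard pairs whose curves are, on average, not too short. We need these notions only through the following three facts.

* **(F1)** The stable manifolds and the unstable manifolds each form a measurable partition modulo $\mu$. The conditional measure $\mu_x$ on the unstable manifold $\gamma(x)$ makes $(\gamma(x),\mu_x)$ a standard pair. For some $q>0$, $\int|\gamma(x)|^{-q}d\mu(x)<\infty$.
* **(F2) Growth lemma.** There is $c>0$ such that the image under $T^m$ of a standard pair on a curve $\gamma$ is a proper family whenever $m\ge c(1+\log^+(1/|\gamma|))$.
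* **(F3) Equidistribution.** There are $C>0$ and $\theta_0<1$ with the following property. If $\nu$ is the measure of a proper family, and $g$ is bounded, measurable and constant on stable manifolds, then $|\int g\circ T^m\,d\nu-\int g\,d\mu|\le C\theta_0^m\sup|g|$.

**Lemma 10.** For each $\vartheta\in(0,1)$ there are $C>0$ and $\theta<1$ such that, for any integrable $f_1,\dots,f_n$,
$$\Delta\big((f_k\circ T^k)_{k\le j},(f_k\circ T^k)_{j+m<k\le n}\big)\le C\theta^m\Big(1+\max_{k\le n}|f_k|_\vartheta\Big).$$

*Proof.* Put $h=\lfloor m/3\rfloor$ and $\Lambda=\max_{k\le n}|f_k|_\vartheta$. By invariance of $\mu$, the pair of vectors in the lemma has the law of $(U,V\circ T^h)$, where
$$U=(f_k\circ T^{k-j-h})_{k\le j},\qquad V=(f_k\circ T^{k-j-2h})_{j+m<k\le n}.$$
If $x$ and $y$ lie on one unstable manifold, then $\mathbf s_+(T^{-i}x,T^{-i}y)\ge i$. So each coordinate of $U$ oscillates by at most $\Lambda\vartheta^h$ on each unstable manifold. The same holds for $V$ on stable manifolds.

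Take conditional expectations with respect to the two partitions. This gives $U^u$, constant on unstable manifolds, and $V^s$, constant on stable manifolds, which are almost everywhere within $\Lambda\vartheta^h$ of $U$ and $V$. The replacement changes $\Delta$ by at most $2\Lambda\vartheta^h$.

For $|\Phi|\le1$,
$$\int\Phi(U^u,V^s\circ T^h)\,d\mu=\iint\Phi\big(U^u(x),V^s(T^hy)\big)\,d\mu_x(y)\,d\mu(x).$$
Suppose that $c(1+\log^+(1/|\gamma(x)|))\le h/2$. By (F2) and (F3), the inner integral is then within $C\theta_0^{\lfloor h/2\rfloor}$ of $\int\Phi(U^u(x),V^s(y))\,d\mu(y)$. By (F1) and Markov's inequality, the remaining $x$ have measure $O(e^{-qh/(2c)})$. Hence $\Delta(U^u,V^s\circ T^h)$ is exponentially small in $m$, uniformly in the observables. ∎

**Proof of Theorem 1.** Lemma 10 gives (D), so Theorem 3 applies.

In case (1), take $a_n=n^{1/p}L_n^{1/2}$. The $n$-th term of the series in Theorem 3 is at most $a_n^{-p}\mathbb E|X_n|^p=O(n^{-1}L_n^{-p/2})$. This is summable because $p>2$. The error is $O(n^{1/p}\log^{11/2}n)$.

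In case (2), take $a_n=CL_n$ with $C$ large. In case (3), take $a_n$ to be a large constant. ∎

By uniform hyperbolicity, there is $\vartheta<1$ such that $|f|_\vartheta\le C\operatorname{Lip}f$ for all Lipschitz $f$; compare [CYZ, Remark 1]. We use this in the remaining two proofs.

**Proof of Corollary 4.** The first case is Theorem 1(3). In the second case, the function $(1-d(\cdot,A_k)/\varepsilon)_+$ is $\varepsilon^{-1}$-Lipschitz. It equals $1_{A_k}$ outside a set of measure $K\varepsilon^\alpha$. By Lemma 10, the left side of (D) is at most $C\theta^m(1+\varepsilon^{-1})+Cn\varepsilon^\alpha$. The choice $\varepsilon=\theta^{m/2}$ proves (D), with new constants. Now apply Theorem 3 with $a_n=1$. ∎

## 6. Proof of Theorem 2

Let $T$ be the automorphism $\begin{pmatrix}2&1\\1&1\end{pmatrix}$ of the two-torus, and let $\mu$ be Lebesgue measure. This system belongs to the class considered; see [CYZ, §5.1]. For $g(x)=\sqrt2\cos2\pi x_1$, the functions $g\circ T^n$ are orthonormal.

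Fix large integers $A$ and $j_0$. For $j\ge j_0$ put
$$l_j=\lceil\log j\rceil,\qquad m_j=Ajl_j,\qquad r_j=(j\log j\log\log j)^{-1/2},$$
$$\phi_j=(1-d(\cdot,0)/r_j)_+,\qquad\psi_j=r_j^{-2/p}\Big(\phi_j-\int\phi_j\,d\mu\Big).$$
Define
$$f_n=n^{\kappa-1/2}g+\begin{cases}\psi_j\circ T^{m_j-n}&\text{if }m_j<n\le m_j+l_j\text{ for some }j\ge j_0,\\0&\text{otherwise.}\end{cases}$$
These functions are centred and bounded in $L^p$. Their Lipschitz constants grow at most polynomially, since $l_j=O(\log j)$.

Let $\chi_j=(2\phi_j-1)_+$. The Lipschitz norms of $\psi_j$ and $\chi_j$ are $O(j^2)$, and $m_j-m_i\ge A\log j$ for $i<j$. For large $A$, exponential decay of correlations therefore gives
$$\sum_{i<j}\Big(|\operatorname{Cov}(\psi_i\circ T^{m_i},\psi_j\circ T^{m_j})|+|\operatorname{Cov}(\chi_i\circ T^{m_i},\chi_j\circ T^{m_j})|\Big)<\infty.\tag{25}$$

We have $\|\psi_j\|_2^2=O(j^{2/p-1})$. By (25), the part of $S_n$ coming from the $\psi_j$ has variance $O(n^{2/p}\log^2n)=o(n^{2\kappa})$. The part coming from $g$ has variance $\sum_{k\le n}k^{2\kappa-1}$. Hence $\sigma_n\asymp n^\kappa$.

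Next, $\int\chi_j\,d\mu\asymp r_j^2$ and $\sum_jr_j^2=\infty$. By (25), the variance of $\sum_{j\le J}\chi_j\circ T^{m_j}$ is at most its mean plus a constant. By Chebyshev's inequality, this increasing sum diverges almost surely. So, almost surely, $\phi_j\circ T^{m_j}>1/2$ for infinitely many $j$. For all large $j$ with this property,
$$S_{m_j+l_j}-S_{m_j}\ge l_j\big(\tfrac14r_j^{-2/p}-\sqrt2\big)\ge c\,(m_j\log\log m_j)^{1/p}\log m_j.\tag{26}$$

On the other hand, (18) and the boundedness of $\|f_n\|_2$ give $|\sigma_{n+1}^2-\sigma_n^2|=O(\log n)$. So, for any Brownian motion $W$, the increment $W(\sigma^2_{m_j+l_j})-W(\sigma_{m_j}^2)$ has variance $O(\log^2j)$. By Borel–Cantelli it is $O(\log^2j)$ almost surely.

Thus, for infinitely many $j$, the error $|S_n-W(\sigma_n^2)|$ at $n=m_j$ or at $n=m_j+l_j$ is at least one third of the right side of (26). This proves the theorem. ∎
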